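\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Algebraic Solutions of the Lam\'e and Heun Equations:\\
A Schwarz List for Four Singular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maier's theorem on Lam\'e equations with finite monodromy, and the
enumeration of those equations by Chou, Wang and Wu, are extended to the
general Heun equation. For any four nonintegral exponent differences and any
finite noncyclic group $G$, the number of Heun equations with projective
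monodromy group $G$ is given by a piecewise quadratic formula. For
tetrahedral, octahedral and icosahedral $G$, the exponent differences that
occur are determined completely. Beyond the conditions imposed by group theory
and by the degree of Klein's pullback, one must exclude several explicit
infinite families and eighteen further quadruples. The results carry over to
the Weierstrass form, which is the Darboux--Treibich--Verdier equation.

\medskip\noindent
\emph{Keywords:} Lam\'e equation, Heun equation, finite monodromy, algebraic
solution, Schwarz list, tau function.
\end{abstract}

\section{Introduction}

The Heun equation is the second-order Fuchsian equation on $\PP$ with four
singular points. If these are placed at $0,t,1,\infty$, with exponent
differences $\theta=(\theta_1,\theta_2,\theta_3,\theta_4)$, its normal form is
$H_{\theta,t,q}u=0$, where
\begin{equation}\label{eq:heun}
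\begin{split}
H_{\theta,t,q}=\frac{d^2}{dx^2}
&+\frac{1-\theta_1^2}{4x^2}+\frac{1-\theta_2^2}{4(x-t)^2}
+\frac{1-\theta_3^2}{4(x-1)^2}\\
&+\frac{\theta_1^2+\theta_2^2+\theta_3^2-\theta_4^2-2}{4x(x-1)}
+\frac{q}{x(x-t)(x-1)} .
\end{split}
\end{equation}
All solutions are algebraic iff the projective monodromy group is finite. With
three singular points the exponent differences determine the equation, and
finiteness is decided by the Schwarz list. With four, the parameters $t$ and
$q$ remain free. One therefore asks for
\[
N(\theta,G)=\#\{(t,q):\ t\ne0,1,\ H_{\theta,t,q}
\text{ has projective monodromy group isomorphic to }G\},
\]
and in particular for the $\theta$ at which it is nonzero.

The Lam\'e equation is the case $\theta=(1/2,1/2,1/2,\ell+1/2)$. Correcting a
result of Baldassarri~\cite{Ba}, Maier~\cite[Thms.~3.1, 5.1]{Ma} proved that
for $2\ell\notin\Z$ a finite group must be either $S_4$, with $\ell$ in
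$\Z\pm1/6$ or $\Z\pm1/4$, or $A_5$, with $\ell$ in $\Z\pm1/10$, $\Z\pm1/6$ or
$\Z\pm3/10$. Beukers and van der Waall~\cite{BW} identified the linear
monodromy groups. Existence was treated with dessins d'enfants by
Nakanishi~\cite{Na} and by Chou (see~\cite{CWW}). Chou, Wang and Wu~\cite{CWW}
then counted the equations for every $\ell$, using spherical triangles. For
integral $\ell$, where the group is dihedral, the counts are due to
Dahmen~\cite{Da} and to Chen, Kuo and Lin~\cite{CKL}. So existence and
enumeration are settled within the Lam\'e family.

Less is known outside it. Mondello and Panov~\cite{MP} studied the exponents
compatible with unitary monodromy, and Gendron and Tahar~\cite{GT} those
compatible with monodromy in the continuous dihedral group. Special dihedral
families are described or counted in~\cite{EG,CGPT}. Vid\=unas and
Filipuk~\cite{VF} classified the parametric pullbacks from hypergeometric to
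Heun equations, which have degree at most $12$. Adrianov and Kreines~\cite{AK}
recently realized the tetrahedral branching patterns with three irregular
points. Boalch~\cite{Bo1,Bo2} classified the tetrahedral, octahedral and
icosahedral local systems on the four-punctured sphere, and the associated
solutions of the sixth Painlev\'e equation. Such a local system need not,
however, come from a Heun equation with prescribed exponents for any $t$.

In this paper all four exponent differences are arbitrary nonintegers.
Theorem~\ref{thm:count} states that for every finite noncyclic $G$,
\[
N(\theta,G)=\tfrac14\bigl(Q(\theta)-Q(\theta^*)\bigr),
\]
where $Q$ is piecewise quadratic and $\theta^*$ is the reduction of $\theta$
modulo a fixed lattice. For $G=A_4,S_4,A_5$ the function $Q$ is given in
Table~\ref{tab:list}, and Theorem~\ref{thm:exist} gives necessary and
sufficient conditions for $N(\theta,G)>0$. Maier's conditions and the
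nonclassical counts of~\cite{CWW} come from four of the table's $41$ rows. Some
other rows show a phenomenon absent from the Lam\'e case: there are arbitrarily
large exponents, allowed by group theory, for which no equation exists.
Section~\ref{sec:explicit} contains special cases, including an extension of
Dahmen's formula to four integer parameters. Section~\ref{sec:weier} treats the
Weierstrass form.

The proof counts the zeros of an isomonodromic tau function by the residue
theorem. The relation between Heun equations and poles of Painlev\'e
transcendents is well known (see~\cite{DK}). The closest precedent for the
method is the use of Painlev\'e asymptotics to count integral Lam\'e equations
in~\cite{CKL}. The generic boundary behavior of the tau function is due to
Jimbo~\cite{Ji}. We also need it when two local monodromies commute, and these
boundary points are the source of the exceptions.

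Throughout, every $\theta_i$ is real and nonintegral, and $G$ is finite and
noncyclic. Reality is forced by finiteness. The two cases left aside are of a
different nature. If some $\theta_i$ is an integer, that singular point must be
apparent, and the monodromy is hypergeometric (see~\cite{ET}). If $G$ is cyclic,
the equation is reducible.

\section{Preliminaries}

Write $|\theta|^2=\sum\theta_i^2$ and $S=S(\theta)=\sum|\theta_i|-2$. We allow
the $\theta_i$ to be negative. The number $N(\theta,G)$ is unchanged by sign
changes and permutations of the $\theta_i$. We use Klein's theorem in the
following form (see~\cite{BD} and~\cite[Secs.~2, 3]{Ma}).

\begin{thm}\label{thm:klein}
A Heun operator with projective monodromy group $G=D_n$, $A_4$, $S_4$ or $A_5$
is a weak pullback of the hypergeometric operator with exponent differences
$(\frac12,\frac12,\frac1n)$, $(\frac12,\frac13,\frac13)$,
$(\frac12,\frac13,\frac14)$ or $(\frac12,\frac13,\frac15)$ respectively, by a
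rational map of degree $|G|S/2$. The map multiplies exponent differences by its
local multiplicities. In particular, $N(\theta,G)=0$ if $S\le0$.
\end{thm}

We also use Schwarz's theorem~\cite[Sec.~30]{Po}. Let $G=A_4$, $S_4$ or $A_5$.
There are three matrices in $SU(2)$ with product $I$ and traces
$2\cos\pi\phi_i$, generating $G$ projectively, iff $(\phi_1-1,\phi_2,\phi_3)$
is a \emph{Schwarz triple for $G$}. This means that up to order, signs, and
integer vectors of even sum, it is one of the following:
\begin{align*}
A_4:\ &(\tfrac12,\tfrac13,\tfrac13),\ (\tfrac23,\tfrac13,\tfrac13);\qquad
S_4:\ (\tfrac12,\tfrac13,\tfrac14),\ (\tfrac23,\tfrac14,\tfrac14);\\
A_5:\ &(\tfrac12,\tfrac13,\tfrac15),\ (\tfrac25,\tfrac13,\tfrac13),\
(\tfrac23,\tfrac15,\tfrac15),\ (\tfrac12,\tfrac25,\tfrac15),\
(\tfrac35,\tfrac13,\tfrac15),\\
&(\tfrac25,\tfrac25,\tfrac25),\ (\tfrac23,\tfrac13,\tfrac15),\
(\tfrac45,\tfrac15,\tfrac15),\ (\tfrac12,\tfrac25,\tfrac13),\
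(\tfrac35,\tfrac25,\tfrac13).
\end{align*}

Let $X=X(\theta,G)$ be the finite set of $SU(2)$-conjugacy classes of
quadruples $M=(M_1,\dots,M_4)$ in $SU(2)$ that satisfy
\[
M_1M_2M_3M_4=I,\qquad \tr M_i=2\cos\pi\theta_i,
\]
and generate a subgroup of $SU(2)/\{\pm I\}$ isomorphic to $G$. These
quadruples are irreducible. Since $\theta_i\notin\Z$, there is a unique matrix
$\Theta_i$ with eigenvalues $\pm\theta_i/2$ and
$\exp(2\pi\mathrm i\,\Theta_i)=M_i$. If $M_i$ and $M_j$ commute, write the
eigenvalues of $\Theta_i+\Theta_j$ as $\pm s_{ij}/2$ with $s_{ij}\ge0$. Thus
$s_{ij}$ is $|\theta_i+\theta_j|$ or $|\theta_i-\theta_j|$.

\begin{defn}
$M$ is \emph{degenerate} if at least one of the pairs $(M_1,M_2)$, $(M_3,M_4)$
commutes. In that case $\sigma(M)$ is $s_{12}$ if only the first pair commutes,
$s_{34}$ if only the second does, and $\max(s_{12},s_{34})$ if both do. If $M$
is nondegenerate then $M_1M_2\ne\pm I$, and $\sigma(M)\in(0,1)$ is defined by
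$\tr M_1M_2=2\cos\pi\sigma(M)$.
\end{defn}

Sum $\sigma(M)^2$ over $X((\theta_i,\theta_j,\theta_k,\theta_l),G)$, and add
the results for the three pairings $ij|kl$ of $\{1,2,3,4\}$. Denote the
contribution of the degenerate quadruples by $R(\theta)$, and that of the
others by $C(\theta)$. The order chosen within a pairing is immaterial, since
$\sigma$ and degeneracy are preserved by exchanging the two pairs and by the
move $(M_1,M_2)\mapsto(M_2,M_2^{-1}M_1M_2)$. Put
\begin{equation}\label{eq:Q}
Q(\theta)=|X|\,|\theta|^2-R(\theta).
\end{equation}

Next we recall the bundles attached to monodromy data. Take $r$ points of
$\PP$, and traceless $2\times2$ matrices $\Theta_1,\dots,\Theta_r$ such that
the $\exp(2\pi\mathrm i\,\Theta_j)$ have product $I$. These define a flat
bundle on the punctured line. Extend it to a bundle $E$ on $\PP$ by requiring
that near the $j$th point, with local coordinate $z$, the fundamental matrix of
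horizontal sections be $z^{\Theta_j}$ in some holomorphic frame. Then
$E\cong\OO(k)\oplus\OO(-k)$ with $k\ge0$. The logarithmic connection induces an
$\OO$-linear map
\[
\beta:\OO(k)\longrightarrow\OO(-k)\otimes\OO(r-2),
\]
which vanishes iff $\OO(k)$ is invariant. The degree of an invariant line
subbundle is the sum of the leading exponents of its horizontal section at the
$r$ points. If $r=3$ and $k>0$, then $\beta=0$ for reasons of degree. This
proves the following.

\begin{lem}\label{lem:three}
If $r=3$, then $E$ is trivial unless the monodromy has an invariant line whose
leading exponents have positive sum.
\end{lem}

Now let $r=4$, with the points $0,t,1,\infty$. The pairs consisting of $t$ and
a local system with monodromy in $X$ form an unramified cover
$\mathcal H\to\C\setminus\{0,1\}$ of degree $|X|$, possibly disconnected. Let
$Z\subset\mathcal H$ be the set where $E$ is nontrivial.

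\begin{lem}\label{lem:bij}
$N(\theta,G)=|Z|$.
\end{lem}

\begin{proof}
Put $w=\sqrt{x(x-t)(x-1)}$. At a point of $Z$, irreducibility gives
$\beta\ne0$. Hence $k=1$ and $\beta$ is an isomorphism. Identify the quotient
$\OO(-1)$ with the sheaf of functions vanishing at $\infty$. The horizontal
sections then project to a two-dimensional space of multivalued functions $y$.
As $\beta$ has no zeros, their Wronskian does not vanish off the singular
points, and at each singular point $\OO(1)$ is transverse to both eigenlines of
the residue. So the $y$ have exponents $\pm\theta_i/2$ at $0,t,1$ and
$1\pm\theta_4/2$ at $\infty$. The functions $u=wy$ therefore solve
$H_{\theta,t,q}u=0$ for a unique $q$.

Conversely, suppose $H_{\theta,t,q}$ has projective monodromy group $G$. The
functions $y=u/w$ have the exponents just listed. Their monodromy group is
unimodular and finite, hence unitarizable, and it defines a point of
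$\mathcal H$. Evaluation of the $y$ extends to a surjection $E\to\OO(-1)$, so
this point lies in $Z$. Such a surjection is unique up to a scalar, so the two
constructions are mutually inverse.
\end{proof}

Off $Z$, a trivialization of $E$ gives a Fuchsian system
\[
\frac{dY}{dx}=\Bigl(\frac{A_1}{x}+\frac{A_2}{x-t}+\frac{A_3}{x-1}\Bigr)Y,
\qquad A_4=-A_1-A_2-A_3,
\]
which is unique up to conjugation, and $A_i$ has eigenvalues $\pm\theta_i/2$.
Hence the functions $f_{ij}=\tr A_iA_j$ and the form
\[
\omega=\Bigl(\frac{f_{12}}{t}+\frac{f_{23}}{t-1}\Bigr)dt
\]
are well defined and holomorphic on $\mathcal H\setminus Z$. The next lemma
describes their boundary behavior. For nondegenerate $M$ it gives the leading
exponent in Jimbo's formula~\cite{Ji}.

\begin{lem}\label{lem:cusp}
Let $t\to0$ with bounded argument, on the sheet of $\mathcal H$ given by $M$,
where $M_1,M_2$ belong to loops around $0,t$ inside $|x|\le1/2$. Then $E$ is
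trivial for small $t$, and
\[
f_{12}\to\tfrac14\bigl(\sigma(M)^2-\theta_1^2-\theta_2^2\bigr),
\qquad tf_{23}\to0 .
\]
\end{lem}

\begin{proof}
Write $\sigma=\sigma(M)$. The limits say that $\tr(A_1+A_2)^2\to\sigma^2/2$ and
$t\tr(A_2+A_3)^2\to0$. Since $\sum A_i=0$, these statements are unchanged by
the substitution $x\mapsto t/x$, which exchanges the two pairs of points. So we
may assume that we are in one of two cases.
\begin{itemize}
\item[(a)] $M$ is nondegenerate. Let $\Theta$ have eigenvalues $\pm\sigma/2$
and satisfy $\exp(2\pi\mathrm i\,\Theta)=M_1M_2$.
\item[(b)] $M_1,M_2$ commute and $\sigma=s_{12}$. Let
$\Theta=\Theta_1+\Theta_2$.
\end{itemize}

We claim that the bundle with data $\Theta,\Theta_3,\Theta_4$ at $0,1,\infty$
is trivial. If $M_3,M_4$ do not commute, there is no invariant line and
Lemma~\ref{lem:three} applies. If they commute, we are in case~(b) and
$\sigma\ge s_{34}$. As $M$ is irreducible, an invariant line is not an
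eigenline of $M_1$, so its leading exponent at $0$ is $-\sigma/2$. Its leading
exponents then have sum $(-\sigma\pm s_{34})/2\le0$, and the lemma applies
again. Let $\Psi$ be a fundamental matrix in a global frame. Then
$\Psi=W(x)x^\Theta$, with $W$ holomorphic and invertible in $|x|<1$.

Next we construct a fundamental matrix $\Phi_t$ on $\C$ with data
$\Theta_1,\Theta_2$ at $0,t$, such that
\begin{equation}\label{eq:inner}
\Phi_t=P_t(x)x^\Theta,\qquad
P_t\to I\ \text{ uniformly on }\ 1/4\le|x|\le3/4 .
\end{equation}
In case~(b) take $\Phi_t=x^{\Theta_1}(x-t)^{\Theta_2}$, so that
$P_t=(1-t/x)^{\Theta_2}$. In case~(a) the bundle with data
$\Theta_1,\Theta_2,-\Theta$ at $0,1,\infty$ is trivial by
Lemma~\ref{lem:three}. It has a fundamental matrix $\Phi$ equal to
$P(x)x^\Theta$ in $|x|>1$, with $P(\infty)=I$. Take
$\Phi_t=t^\Theta\Phi(x/t)$. Then
$P_t=t^\Theta P(x/t)t^{-\Theta}=I+O(|t|^{1-\sigma})$, which
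gives~\eqref{eq:inner} because $\sigma<1$. The residue of $\Phi_t'\Phi_t^{-1}$
at $x=t$ is $O(|t|^{-\sigma})$ in case~(a) and constant in case~(b). In both
cases it is $o(1/|t|)$.

On the annulus, $\Psi(W\Phi_t)^{-1}=WP_t^{-1}W^{-1}$ tends to $I$. For small
$t$ it therefore has a Birkhoff factorization $U_t^{-1}V_t$, where $U_t$ is
holomorphic and invertible on $1/2\le|x|\le\infty$, $V_t$ is so on $|x|\le1/2$,
and both tend uniformly to $I$. The matrix $Y=U_t\Psi=V_tW\Phi_t$ is a
fundamental matrix in a global frame of $E$, so $E$ is trivial. From
$Y=U_t\Psi$ we see that $A_3$ and $A_4$ converge to the residues of
$\Psi'\Psi^{-1}dx$ at $1$ and $\infty$. Hence $A_1+A_2$ converges to a
conjugate of $\Theta$. From $Y=V_tW\Phi_t$ we see that $tA_2\to0$. Both limits
follow.
\end{proof}

In particular, no component of $\mathcal H$ is contained in $Z$. We may thus
apply the theorem of Miwa and Malgrange~\cite{Mi,Mal} (see also~\cite{Pa}),
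which in the present nonresonant setting reads as follows.

\begin{thm}\label{thm:MM}
Near each point of $\mathcal H$ there is a holomorphic function
$\tau\not\equiv0$ whose zero set is $Z$ and for which $\omega=d\log\tau$. Off
$Z$, in a suitable frame, the residues obey the Schlesinger equations
\[
\frac{dA_1}{dt}=\frac{[A_2,A_1]}{t},\qquad
\frac{dA_3}{dt}=\frac{[A_2,A_3]}{t-1},\qquad \frac{dA_4}{dt}=0 .
\]
\end{thm}

The simplicity of the zeros of $\tau$ is also known. We include the short
proof.

\begin{lem}\label{lem:simple}
The residue of $\omega$ at each point of $Z$ is $1$.
\end{lem}

\begin{proof}
Let $\delta=\tr(A_1[A_2,A_3])$ and $\zeta=(t-1)f_{12}+tf_{23}$. The Schlesinger
equations give $f_{12}'=-\delta/(t-1)$ and $f_{23}'=\delta/t$. Hence
$\zeta'=f_{12}+f_{23}$, and
\[
f_{12}=t\zeta'-\zeta,\quad f_{23}=\zeta-(t-1)\zeta',\quad
f_{13}=\text{const}-\zeta',\quad \delta=-t(t-1)\zeta''.
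\]
Traceless $2\times2$ matrices satisfy $\delta^2=-2\det(f_{ij})_{i,j\le3}$. The
right side is $-4f_{12}f_{23}f_{13}$ plus a polynomial of degree two in
$f_{12},f_{23},f_{13}$. If $\tau$ vanishes to order $\mu\ge1$ at $t_0$, then
$\zeta\sim\mu c/(t-t_0)$ with $c=t_0(t_0-1)$. Comparing the coefficients of
$(t-t_0)^{-6}$ gives $4\mu^2c^4=4\mu^3c^4$, so $\mu=1$.
\end{proof}

\section{Key Results}

Let $\Lambda\subset\Z^4$ be the lattice of vectors whose entries are all even
or all odd.

\begin{thm}\label{thm:count}
Let $G$ be a finite noncyclic subgroup of $PGL(2,\C)$, and let
$\theta\in(\mathbf R\setminus\Z)^4$. If $\theta^*$ is a shortest vector in
$\theta+\Lambda$, then
\begin{equation}\label{eq:count}
4N(\theta,G)=Q(\theta)-C(\theta)=Q(\theta)-Q(\theta^*).
\end{equation}
\end{thm}

\begin{proof}
Compactify $\mathcal H$ by adding points over $t=0,1,\infty$.
Lemma~\ref{lem:cusp} applies over $t=1$ and $t=\infty$ after the substitutions
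$x\mapsto1-x$ and $x\mapsto1/x$, and the pairings there are $23|14$ and
$24|13$. So $Z$ does not accumulate at the added points, and it is finite. The
same lemma shows that $\omega$ has at most simple poles at the added points,
and that each sheet contributes
\[
\tfrac14(\sigma^2-\theta_1^2-\theta_2^2),\qquad
\tfrac14(\sigma^2-\theta_2^2-\theta_3^2),\qquad
\tfrac14(\sigma^2+\theta_2^2-\theta_4^2)
\]
to the sum of the residues over $0$, $1$, $\infty$ respectively. For the last
of these, note that $t\,\omega/dt=-\theta_2^2/2-f_{24}+f_{23}/(t-1)$. By
Lemmas~\ref{lem:bij} and~\ref{lem:simple}, the residue theorem reads
\[
N(\theta,G)+\tfrac14\bigl(R(\theta)+C(\theta)-|X|\,|\theta|^2\bigr)=0 .
\]
This is the first equality.

For $\lambda\in\Lambda$, multiplying all four $M_i$ by $(-1)^{\lambda_1}$ is a
bijection from $X(\theta,G)$ to $X(\theta+\lambda,G)$. It preserves degeneracy
and the product $M_1M_2$. So $|X|$ and $C$ are constant on $\theta+\Lambda$.
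The vector $\sgn\theta$ of signs lies in $\Lambda$, and
\begin{equation}\label{eq:sgn}
|\theta-\sgn\theta|^2=|\theta|^2-2S(\theta).
\end{equation}
Hence $S(\theta^*)\le0$, and $N(\theta^*,G)=0$ by Theorem~\ref{thm:klein}.
Therefore $C(\theta)=C(\theta^*)=Q(\theta^*)$.
\end{proof}

We now compute $Q$ for $G=A_4,S_4,A_5$. Let $\Gamma\supset\Lambda$ be the
lattice of integer vectors with even sum. We say that $\theta$ is in
\emph{normal position} for a row of Table~\ref{tab:list} if
$\theta\in\theta^0+\Gamma$, or if the row is icosahedral and
$\theta\in7\theta^0+\Gamma$. The table uses the abbreviations
\begin{gather*}
p_{ij}=(\theta_i+\theta_j)^2,\qquad n_{ij}=(\theta_i-\theta_j)^2,\qquad
p=p_{12}+p_{13}+p_{23},\qquad p'=p_{14}+p_{24}+p_{34},\\
m=\max(n_{12},n_{34}),\qquad
\bar m=m+\max(n_{13},n_{24})+\max(n_{14},n_{23}).
\end{gather*}

\begin{table}[t]
\caption{The Schwarz list for the Heun equation. Rows T, O, I belong to $A_4$,
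$S_4$, $A_5$.}
\label{tab:list}
\centering\small\renewcommand{\arraystretch}{1.25}
\medskip
\begin{tabular}[t]{l|l|r|l}
\hline
Row&$\theta^0$&$|X|$&$R(\theta)$\\ \hline
T1&$\frac12,\frac12,\frac13,\frac13$&6&$2m$\\
T2&$\frac13,\frac13,\frac13,\frac13$&9&$2\bar m$\\
T3$^*$&$\frac13,\frac13,\frac13,\frac12$&4&$p$\\
T4$^*$&$\frac13,\frac13,\frac13,-\frac23$&6&$p+p'$\\ \hline
O1&$\frac12,\frac12,\frac12,\frac13$&36&$0$\\
O2&$\frac12,\frac12,\frac12,\frac14$&16&$0$\\
O3&$\frac13,\frac13,\frac12,\frac14$&8&$p_{12}$\\
O4&$\frac12,\frac12,\frac14,\frac13$&12&$p_{13}+n_{13}+p_{23}+n_{23}$\\
O5&$\frac12,\frac12,\frac13,\frac13$&12&$2m$\\
O6&$\frac12,\frac12,\frac14,\frac14$&8&$2m$\\
O7&$\frac14,\frac14,\frac13,\frac13$&6&$2m+p_{12}$\\
O8$^*$&$\frac14,\frac14,\frac13,-\frac23$&2&$p_{12}+p_{34}$\\
O9$^*$&$\frac14,\frac14,\frac12,\frac23$&3&$p_{13}+p_{23}$\\
O10$^*$&$\frac14,\frac14,\frac14,\frac12$&4&$p$\\
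O11$^*$&$\frac14,\frac14,\frac14,\frac14$&4&$\bar m$\\ \hline
I1&$\frac12,\frac12,\frac12,\frac13$&72&$0$\\
I2&$\frac12,\frac12,\frac12,\frac15$&40&$0$\\
I3&$\frac12,\frac12,\frac13,\frac15$&30&$0$\\
I4&$\frac12,\frac12,\frac15,\frac25$&10&$0$\\
I5&$\frac12,\frac13,\frac13,\frac13$&24&$0$\\
I6&$\frac13,\frac13,\frac13,\frac15$&15&$0$\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{l|l|r|l}
\hline
Row&$\theta^0$&$|X|$&$R(\theta)$\\ \hline
I7&$\frac13,\frac13,\frac12,\frac15$&20&$p_{12}$\\
I8&$\frac15,\frac15,\frac12,\frac13$&12&$p_{12}$\\
I9&$\frac15,\frac25,\frac12,\frac13$&12&$p_{12}+n_{12}$\\
I10&$\frac15,\frac25,\frac13,\frac13$&12&$p_{12}+n_{12}$\\
I11&$\frac13,\frac13,\frac15,\frac35$&5&$p_{12}$\\
I12&$\frac15,\frac15,\frac25,\frac12$&8&$p_{13}+p_{23}$\\
I13&$\frac13,\frac13,\frac13,\frac25$&10&$p$\\
I14&$\frac15,\frac15,\frac15,\frac13$&9&$p$\\
I15&$\frac15,\frac15,-\frac25,\frac13$&6&$p$\\
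I16&$\frac12,\frac12,\frac13,\frac13$&36&$4m$\\
I17&$\frac12,\frac12,\frac15,\frac15$&20&$4m$\\
I18&$\frac13,\frac13,\frac15,\frac15$&15&$4m$\\
I19&$\frac15,\frac15,\frac25,\frac25$&5&$2m$\\
I20&$\frac13,\frac13,\frac13,\frac13$&18&$2\bar m$\\
I21&$\frac15,\frac15,\frac15,\frac15$&10&$2\bar m$\\
I22$^*$&$\frac15,\frac15,\frac15,\frac12$&4&$p$\\
I23$^*$&$\frac13,\frac13,\frac15,-\frac45$&2&$p_{12}+p_{34}$\\
I24$^*$&$\frac25,\frac25,\frac15,-\frac45$&2&$p_{12}+p_{34}$\\
I25$^*$&$\frac15,\frac15,\frac25,\frac23$&3&$p_{13}+p_{23}$\\
I26$^*$&$\frac15,\frac15,\frac15,-\frac25$&4&$p'$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:table}
Let $G=A_4$, $S_4$ or $A_5$. Then $X(\theta,G)\ne\emptyset$ iff permutations
and sign changes bring $\theta$ into normal position for a row belonging to
$G$. In normal position, $|X|$ and $R(\theta)$ are as tabulated.
\end{prop}

\begin{proof}
The generating quadruples were classified in~\cite{Bo1,Bo2}, and their number
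can be recomputed as follows. The denominator of each $\theta_i$ must be the
order of an element of $G$. The number $|X|$ is invariant under permutations,
sign changes and translations by $\Gamma$. For $A_5$ it is also invariant under
$\theta\mapsto7\theta$, by the Galois automorphism
$e^{\pi\mathrm i/30}\mapsto e^{7\pi\mathrm i/30}$. This leaves $31$ classes of
$\theta$ for $A_5$, and fewer for the other groups.

Let $\tilde G\subset SU(2)$ be the binary group. By Frobenius's formula, the
number of quadruples with product $I$ in given conjugacy classes
$\mathcal C_i$ of $\tilde G$, divided by $|G|$, is
\[
T=\frac{\prod_i|\mathcal C_i|}{2|G|^2}
\sum_\chi\frac{\chi(\mathcal C_1)\chi(\mathcal C_2)\chi(\mathcal C_3)
\chi(\mathcal C_4)}{\chi(1)^2},
\]
where $\chi$ runs over the irreducible characters. To obtain $|X|$, sum $T$
over the classes with the prescribed traces and subtract the contribution of
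proper subgroups. Then divide by the index of $G$ in its normalizer in $SO(3)$,
which is $2$ for $A_4$ and $1$ otherwise.

For $A_5$, the proper subgroups lie in copies of $A_4$, $D_3$ or $D_5$. The
amounts to be subtracted in rows I4, I5, I16, I17, I19, I20, I21 are $4$, $8$,
$12+4$, $4$, $2/5$, $18+1$, $3/5$, and nothing is subtracted in the other rows.
For instance, row I21 has
\[
T=\tfrac{72}{25}\bigl(1+\tfrac79+\tfrac1{16}+\tfrac74+\tfrac1{16}
+\tfrac1{36}\bigr)=10+\tfrac35 .
\]
The five classes missing from the table are
$(\frac12,\frac12,\frac12,\frac12)$, $(\frac13,\frac13,\frac13,\frac23)$,
$(\frac15,\frac15,\frac15,\frac35)$, $(\frac15,\frac15,\frac15,\frac45)$ and
$(\frac15,\frac15,\frac15,\frac23)$. They have $T=142$, $12$, $1/5$, $0$, $0$,
all of which comes from proper subgroups.

For $S_4$, a generating quadruple has either four odd elements, or two odd
elements and an element of order $3$. For such classes one subtracts $4$, $2$,
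$3/4$ in rows O5, O6, O11, and all of $T$ for
$(\frac12,\frac12,\frac12,\frac12)$ and $(\frac14,\frac14,\frac14,\frac34)$.
Rows O1 and O4 have $|X|=3\cdot12$ and $2\cdot6$, according to the position of
the even involution. For $A_4$, at least two elements have order $3$. The sums
of $T$ in rows T1--T4 are $12$, $20$, $8$, $12$, and cyclic subgroups
contribute $2$ in row T2.

It remains to find the degenerate quadruples, say for the pairing $12|34$.
There are two kinds.

Suppose first that $M_1M_2\ne\pm I$. Then only one pair commutes, since
otherwise all four matrices would commute with $M_1M_2$. Say it is the first,
and that $s_{12}=|\theta_1+\varepsilon\theta_2|$ with $\varepsilon=\pm1$. The
irreducible triple $(M_1M_2,M_3,M_4)$ is determined up to conjugacy by its
traces, and together with $\varepsilon$ it determines $M_1$ and $M_2$. So each
$\varepsilon$ gives at most one element of $X$, contributing $p_{12}$ or
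$n_{12}$. If $G=S_4$ and $\theta_1,\theta_2$ both have denominator $4$, then
$M_1M_2$ maps into the normal four-group, and the element occurs iff
$\theta_3,\theta_4$ have denominators $\{3,3\}$ or $\{2,4\}$. In all other
cases $M_1$ and $M_2$ are powers of $M_1M_2$ up to sign, and the element occurs
iff $(\theta_1+\varepsilon\theta_2-1,\theta_3,\theta_4)$ is a Schwarz triple
for $G$. These two rules give the terms $p_{ij}$ and $n_{ij}$ in the table.

Suppose next that $M_1M_2=\pm I$. This requires $\theta_1\pm\theta_2$ and
$\theta_3\pm\theta_4$ to be integers of equal parity, for some signs. It
happens only in the rows with $\theta^0_1=\theta^0_2$ and
$\theta^0_3=\theta^0_4$, and there $\sigma^2=m$. The quadruple is determined by
the generating pair $(M_1,M_3)$, and hence by $\tr M_1M_3$. So the number of
such quadruples is the number of $\phi\in(0,1)$ for which
$(\theta_1,\theta_3,\phi)$ is a Schwarz triple for $G$. This gives the
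coefficients of $m$ and $\bar m$.

All these rules are invariant under $\Gamma$. The Galois automorphism preserves
commutation and the signs $\varepsilon$, so the same expressions hold on
$7\theta^0+\Gamma$.
\end{proof}

\begin{table}[t]
\caption{The eighteen excluded quadruples $(|\theta_1|,\dots,|\theta_4|)$, up
to order.}
\label{tab:exc}
\centering\renewcommand{\arraystretch}{1.35}
\medskip
\begin{tabular}{c|l}
\hline
$A_4$&$(\frac13,\frac13,\frac13,\frac53)$,
$(\frac23,\frac23,\frac23,\frac43)$\\ \hline
$S_4$&$(\frac23,\frac23,\frac12,\frac14)$, $(\frac12,\frac12,\frac34,\frac13)$,
$(\frac34,\frac34,\frac13,\frac13)$, $(\frac34,\frac54,\frac13,\frac13)$,
$(\frac14,\frac14,\frac23,\frac43)$\\ \hline
$A_5$&$(\frac23,\frac23,\frac15,\frac35)$, $(\frac23,\frac23,\frac23,\frac15)$,
$(\frac15,\frac65,\frac35,\frac13)$, $(\frac25,\frac25,\frac65,\frac13)$,
$(\frac35,\frac35,\frac45,\frac13)$, $(\frac45,\frac45,\frac25,\frac13)$,\\
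&$(\frac45,\frac65,\frac25,\frac25)$, $(\frac15,\frac15,\frac35,\frac75)$,
$(\frac15,\frac15,\frac45,\frac65)$, $(\frac25,\frac25,\frac25,\frac85)$,
$(\frac35,\frac35,\frac35,\frac75)$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:exist}
Let $G=A_4$, $S_4$ or $A_5$. A Heun equation with nonintegral exponent
differences $\theta$ and projective monodromy group $G$ exists iff the
following four conditions hold.
\begin{enumerate}
\item[(i)] After permutations and sign changes, $\theta$ is in normal position
for a row of Table~\ref{tab:list} belonging to $G$.
\item[(ii)] $S>0$. Moreover, if $G=A_5$ and $e\in\{3,5\}$, the $|\theta_i|$
with denominator $e$ have sum at most $30S/e$.
\item[(iii)] If the row is starred, then $Q(\theta)\ge4$.
\item[(iv)] The quadruple is not listed for $G$ in Table~\ref{tab:exc}.
\end{enumerate}
In the starred rows, $N(\theta,G)=\lfloor Q(\theta)/4\rfloor$.
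\end{thm}

\begin{proof}
Condition~(i) is necessary by Proposition~\ref{prop:table}. Condition~(ii) is
necessary by Theorem~\ref{thm:klein}: for $A_5$ the singular points with
denominator $e$ lie in one fiber of a map of degree $30S$, with multiplicities
$e|\theta_i|$. Write $N(\theta)=N(\theta,G)$, with $\theta$ in normal position.
By~\eqref{eq:count},
\begin{equation}\label{eq:diff}
4N(\theta)-4N(\eta)=Q(\theta)-Q(\eta)\qquad(\eta\in\theta+\Lambda).
\end{equation}
So $N(\theta)=0$ iff $\theta$ minimizes $Q$ on $\theta+\Lambda$.

\smallskip\noindent\emph{Step 1: the starred rows.}
In these rows $Q$ has the form shown below, and $\theta+\Gamma$ contains a
vector $\eta$ of the shape shown.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|c}
Rows&$Q$&$\eta$&$\varepsilon$\\ \hline
O8, I23, I24&$n_{12}+n_{34}$&$(a,a,b,b-1)$&$+$\\
T4&$\sum_{i<j}n_{ij}$&$(a,a,a,a-1)$&$+$\\
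I26&$\frac13\sum_{i\le3}(3\theta_i-\theta_4)^2$&$(a,a,a,3a-1)$&$+$\\
O9, I25&$(\theta_1+\theta_2-\theta_3)^2+n_{12}+3\theta_4^2$&
$(a,a,2a,\frac23)$&$-$\\
T3, O10, I22&$n_{12}+n_{13}+n_{23}+4\theta_4^2$&$(a,a,a,\frac12)$&$-$\\
O11&$(\sum\theta_i)^2+\sum_{ij|kl}\min(n_{ij},n_{kl})$&
$(\frac14,\frac14,\frac14,\frac14)$&$-$
\end{tabular}
\end{center}
Let $\mathbf e_i$ be the unit vectors. The four cosets of $\Lambda$ in
$\theta+\Gamma$ are represented by $\eta$ and
$\eta+\mathbf e_i+\varepsilon\mathbf e_4$, $i=1,2,3$. At each of these,
$Q\le3$. Hence $0\le Q(\theta^*)\le3$. As $N$ is an integer,
$N(\theta)=\lfloor Q(\theta)/4\rfloor$.

\smallskip
In the remaining rows we assume~(ii), and show that $N(\theta)=0$ exactly for
the quadruples of Table~\ref{tab:exc}. By~\eqref{eq:sgn} we have
$|\theta|>|\theta^*|$. Therefore
\begin{equation}\label{eq:easy}
N(\theta)>0\quad\text{if $\theta$ minimizes $R$ on $\theta+\Lambda$.}
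\end{equation}
This settles the rows with $R=0$.

\smallskip\noindent\emph{Step 2: rows O3, O4 and I7--I15.}
Put $\alpha_i=|\theta_i|$ and $\theta'=\theta-\sgn\theta$. Call a term
$(\theta_i+\varepsilon\theta_j)^2$ of $R$ \emph{aligned} if $\theta_i$ and
$\varepsilon\theta_j$ have the same sign. On passing to $\theta'$, the other
terms are unchanged, and an aligned term drops by $4w_{ij}$, where
\[
w_{ij}=\alpha_i+\alpha_j-1=S+1-\alpha_k-\alpha_l,\qquad
\{i,j,k,l\}=\{1,2,3,4\}.
\]
Thus
\[
N(\theta)=N(\theta')+B,\qquad
B=B(\theta)=\tfrac12|X|S-\sum_{\text{aligned}}w_{ij}.
\]
We show that $B\ge0$ and find the cases of equality. We may assume that some
term is aligned.

In row O3, $B=3S-1+\alpha_3+\alpha_4\ge3S-1/4$. In row O4,
$B=4S-2+\alpha_1+\alpha_2+2\alpha_4\ge4S-1/3$. Here $12S$ is a positive
integer, so $B\ge0$. Equality holds only for
$\alpha=(\frac23,\frac23,\frac12,\frac14)$ and
$\alpha=(\frac12,\frac12,\frac34,\frac13)$ respectively.

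In rows I7--I10 one term is aligned, and $|X|=60/e$, where $e$ is the
denominator of $\theta_1$ and $\theta_2$. So $B\ge1$ by~(ii).

In row I11, $B=3S/2-1+\alpha_3+\alpha_4$, and $\alpha_1\equiv\alpha_2\pmod1$.
If $B\le0$, then $\alpha_3+\alpha_4$ is $4/5$ or $3/5$, and accordingly
$\alpha_1+\alpha_2$ lies in $(\frac65,\frac43]$ or $(\frac75,\frac53]$. Up to
order this leaves $(\frac23,\frac23,\frac15,\frac35)$ and
$(\frac13,\frac43,\frac15,\frac25)$, both with $B=0$.

In row I12, each aligned term has $w_{ij}\le S+4/5-\alpha_4$. This is less than
$S$ if $\alpha_4\ge3/2$. If $\alpha_4=1/2$, then~(ii) gives $S\ge3/10$, so
$w_{ij}\le2S$. Hence $B\ge0$, with equality only for
$(\frac15,\frac15,\frac75,\frac12)$.

In rows I13--I15, either one or three terms are aligned. Condition~(ii) gives
$S\ge(2-\alpha_4)/9$ in I13, and $S\ge(2-\alpha_4)/5$ in I14 and I15. With one
aligned term, $B=(|X|/2-1)S-1+\alpha_k+\alpha_4$ for some $k\le3$. This is at
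least $(2+5\alpha_4)/9$ in I13, and at least $3\alpha_4/5$ in I14 and I15. With
three aligned terms, $B=(|X|/2-2)S-1+2\alpha_4$, which in the three rows is at
least
\[
(5\alpha_4-1)/3,\qquad 3\alpha_4/2,\qquad (9\alpha_4-3)/5 .
\]
So $B\ge0$, and equality forces $\alpha_1+\alpha_2+\alpha_3=2$. In I13 this
gives $(\frac23,\frac23,\frac23,\frac15)$ and
$(\frac13,\frac13,\frac43,\frac15)$. In I15 it gives $\alpha_4=1/3$, with
$5(\alpha_1,\alpha_2,\alpha_3)$ equal up to order to one of
\[
(1,1,8),\ (2,7,1),\ (1,6,3),\ (2,2,6),\ (3,3,4),\ (4,4,2).
\]

In these thirteen cases of equality, $N(\theta)=N(\theta')$. For the five
quadruples
\[
(\tfrac13,\tfrac43,\tfrac15,\tfrac25),\
(\tfrac15,\tfrac15,\tfrac75,\tfrac12),\
(\tfrac13,\tfrac13,\tfrac43,\tfrac15),\
(\tfrac15,\tfrac15,\tfrac85,\tfrac13),\
(\tfrac25,\tfrac75,\tfrac15,\tfrac13)
\]
one finds $B(\theta')=1,2,2,2,1$, so $N(\theta)>0$. For the other eight,
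$\theta'$ violates~(ii), so $N(\theta)=0$. These eight appear in
Table~\ref{tab:exc}.

\smallskip\noindent\emph{Step 3: the rows with $R=km$, and row O7.}
Write $\theta=(s+\frac a2,s-\frac a2,r+\frac b2,r-\frac b2)$, where $a,b$ are
integers of equal parity. If $R=km$, then
\[
Q=2|X|(s^2+r^2)+\tfrac12|X|(a^2+b^2)-k\max(a^2,b^2).
\]
In row O7, where $k=2$, the first term is replaced by $8s^2+12r^2$. In every
case $|X|>2k$, so $Q$ is strictly increasing in $|a|$ and in $|b|$. The lattice
$\Lambda$ contains the translations $(a,b)\mapsto(a+2i,b+2j)$ with
$i\equiv j\pmod2$ and $s,r$ fixed. So if $N(\theta)=0$, then $(|a|,|b|)$ is
$(0,0)$, $(1,1)$, $(2,0)$ or $(0,2)$.

Let $R=km$. The first two possibilities are excluded by~\eqref{eq:easy}. In the
last two, $\theta+\Lambda$ contains
\begin{equation}\label{eq:comp}
(s',s',r,r)\quad\text{and}\quad(s,s,r',r'),\qquad
s'=s-\sgn s,\quad r'=r-\sgn r.
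\end{equation}
By~\eqref{eq:diff}, $N(\theta)$ exceeds the values of $N$ at these vectors by
$|X||s|-k$ and $|X||r|-k$. Now $s\equiv\theta_1$ and $r\equiv\theta_3\pmod1$.
So one of these excesses is positive, except in row I19 with
$\{|s|,|r|\}=\{\frac15,\frac25\}$. There the vector with excess zero has $S<0$,
so $N(\theta)=0$. This gives $(\frac45,\frac65,\frac25,\frac25)$ and
$(\frac15,\frac15,\frac35,\frac75)$.

Now consider row O7. If $|a|=|b|=1$, then $\Lambda$ allows $s$ and $r$ to be
shifted independently by integers without changing $|a|,|b|$. A minimizer thus
has $|s|,|r|\le1/2$, whence $S=0$, contrary to~(ii). If $a=b=0$, then
$N(\theta)-N(\theta-\sgn\theta)=2S+2|r|-1$. This is positive except at
$|s|=3/4$, $|r|=1/3$, where it is zero. If $\{|a|,|b|\}=\{0,2\}$, the excesses
over the vectors~\eqref{eq:comp} are $4|s|-1$ and $6|r|-2$. One of them is
positive except at $|s|=1/4$, $|r|=1/3$, where both are zero. In each
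exceptional case $N(\theta)=N(\frac14,\frac14,\frac23,\frac23)=0$. This gives
the last three octahedral entries of Table~\ref{tab:exc}.

\smallskip\noindent\emph{Step 4: rows T2, I20 and I21.}
Here $\theta\in(c,c,c,c)+\Gamma$ with $c=1/3$, $1/5$ or $7/5$. Put
\[
u_0=\tfrac12\sum_i\theta_i,\qquad
u_j=\theta_1+\theta_{j+1}-u_0,\qquad v_j=|u_j|\qquad(j=1,2,3).
\]
The map $\theta\mapsto u$ is orthogonal and preserves $\Lambda$. The $v_j$ are
integers, and $u_0\equiv2c+\sum v_j\pmod2$. We have
$\bar m=\sum_{i<j}(v_i+v_j)^2$, and so
\[
Q=|X|u_0^2+\kappa\sum_jv_j^2+2\sum_{i<j}(v_i-v_j)^2,\qquad\kappa=|X|-8>0 .
\]
Suppose $N(\theta)=0$. Then every $v_j$ is $0$ or $1$, since otherwise reducing
the $v_j$ modulo $2$ would lower $Q$. If $\sum v_j\le1$, then $\theta$
minimizes $\bar m$ on $\theta+\Lambda$, because the parities of the $v_i+v_j$
are constant there. This is excluded by~\eqref{eq:easy}.

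If $\sum v_j\ge2$, compare $\theta$ with a vector of $\theta+\Lambda$ having
coordinates $u_0-\sgn u_0$ and $1-v_j$. The value of $Q$ drops by
$|X|(2|u_0|-1)+\kappa$ if $\sum v_j=2$, and by $|X|(2|u_0|-1)+3\kappa$ if
$\sum v_j=3$. By the congruence for $u_0$, the drop is positive except in three
cases, in which it is zero:
\[
\text{T2: }\textstyle\sum v_j=3,\ u_0=-\frac13;\qquad
\text{I21: }\sum v_j=2,\ u_0=\frac25;\qquad
\text{I21: }\sum v_j=3,\ u_0=-\frac15 .
\]
In each of them the comparison vector has $S\le0$, so $N(\theta)=0$. Taking all
signs of the $u_j$ gives the two tetrahedral entries and the last three
icosahedral entries of Table~\ref{tab:exc}. All rows have now been treated.
\end{proof}

\section{Explicit Formulas}\label{sec:explicit}

As an example of~\eqref{eq:count}, take $G=A_5$ and exponent differences
$\frac65,\frac25,\frac12,\frac13$. The vector
$\theta=(\frac65,\frac25,-\frac12,\frac13)$ is in normal position for row I9,
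where $Q=10(\theta_1^2+\theta_2^2)+12(\theta_3^2+\theta_4^2)$. We may take
$\theta^*=(\frac15,-\frac35,\frac12,-\frac23)$. So there are
$(61/3-37/3)/4=2$ icosahedral equations.

The Lam\'e equation gives the following, which recovers
\cite[Thm.~3.1]{Ma} and puts the nonclassical counts of~\cite{CWW} in a uniform
shape. Note that $N$ counts equations with labeled singular points.

\begin{prop}
Let $\theta=(\frac12,\frac12,\frac12,\ell+\frac12)$ with $2\ell\notin\Z$, and
let $d$ be the distance from $\ell+\frac12$ to the nearest integer. For
$G=A_4,S_4,A_5$,
\[
N(\theta,G)=c\,\bigl((\ell+\tfrac12)^2-d^2\bigr).
\]
For $S_4$, $c=4$ if $\ell\in\Z\pm1/4$, and $c=9$ if $\ell\in\Z\pm1/6$. For
$A_5$, $c=18$ if $\ell\in\Z\pm1/6$, and $c=10$ if $\ell\in\Z\pm1/10$ or
$\ell\in\Z\pm3/10$. In all other cases $c=0$.
\end{prop}

\begin{proof}
The only rows with three half-integers are O1, O2, I1 and I2. They have $R=0$,
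and $|\theta^*|^2=3/4+d^2$. So $c=|X|/4$.
\end{proof}

For $\ell=1/6$ the counts are $3$ and $6$. They are accounted for by the
labelings of Maier's octahedral example with $J=1$ and of his icosahedral
example with $J=-80$.

In the Lam\'e case, every admissible $\ell$ outside $[-1,0]$ is thus realized.
In general no lower bound on $S$ guarantees existence.

\begin{prop}
Let $a$ and $b$ be rational numbers with denominators $5$ and $3$, and let
$\theta$ be one of
\[
(a,a,b,b+1),\qquad(a,a,a,\tfrac12),\qquad(a,a,a,3a-1),\qquad
(a,a,2a,\tfrac23).
\]
Then $X(\theta,A_5)\ne\emptyset$, but no Heun equation with exponent
differences $\theta$ is icosahedral.
\end{prop}

\begin{proof}
These vectors belong to rows I23, I22, I26 and I25. By Step~1 above, $Q$ equals
$1$, $1$, $1$ and $4/3$ respectively.
\end{proof}

Theorem~\ref{thm:count} applies equally to dihedral groups. We work out the
case of four half-integers. Let $\varphi(n)$ be Euler's function, and let
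$\varphi_2(n)$ be the number of pairs that generate $\Z/n\Z$.

\begin{prop}\label{prop:dih}
Let $\theta_i=\ell_i+1/2$, with integers $\ell_i\ge0$. For a pairing
$P=ij|kl$, let $\mu_P$ be the largest even number, and $\nu_P$ the largest odd
number, among
\[
|\ell_i-\ell_j|,\quad \ell_i+\ell_j+1,\quad|\ell_k-\ell_l|,\quad
\ell_k+\ell_l+1 .
\]
Then for the dihedral group $D_n$ of order $2n$, $n\ge3$,
\[
N(\theta,D_n)=\frac{\varphi_2(n)}2\sum_{i=1}^4\ell_i(\ell_i+1)
-\frac{\varphi(n)}4\sum_P\bigl(\mu_P^2+\nu_P^2-1\bigr).
\]
\end{prop}

\begin{proof}
Four involutions with product $1$ that generate $D_n$ must all lie outside its
cyclic subgroup of order $n$. There are $n\varphi_2(n)$ such quadruples, and
each has $8$ lifts to $SU(2)$ with product $I$. The normalizer of $D_n$ in
$SO(3)$ has order $4n$ and acts freely on the lifts. So $|X|=2\varphi_2(n)$.

A lift is degenerate iff the first two involutions coincide, in which case the
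last two also coincide. This gives $2\varphi(n)$ elements of $X$ for each
pairing $P$. Half of them have $M_1M_2=I$ and $\sigma=\mu_P$. The other half
have $M_1M_2=-I$ and $\sigma=\nu_P$. Hence
$R=\varphi(n)\sum_P(\mu_P^2+\nu_P^2)$. All entries of $\theta^*$ are $\pm1/2$,
so $Q(\theta^*)=2\varphi_2(n)-3\varphi(n)$. Now apply~\eqref{eq:count}.
\end{proof}

For $(\ell_i)=(0,0,0,\ell)$ this is
$\ell(\ell+1)(\varphi_2(n)-3\varphi(n))/2$, which is Dahmen's
formula~\cite{Da} with the singular points labeled.

\section{The Weierstrass Form}\label{sec:weier}

The double cover of $\PP$ branched at $0,t,1,\infty$ is an elliptic curve. The
pullback of~\eqref{eq:heun} to it is projectively equivalent to the
Darboux--Treibich--Verdier operator
\begin{equation}\label{eq:dtv}
\frac{d^2}{dz^2}-\sum_{i=1}^4\ell_i(\ell_i+1)\wp(z-z_i)-h,\qquad
\ell_i=\theta_i-\tfrac12 ,
\end{equation}
where the $z_i$ are the points of order dividing $2$, and $h$ is a nonconstant
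affine function of $q$. Let $G$ and $G'$ be the projective monodromy groups
of~\eqref{eq:heun} and~\eqref{eq:dtv}. The following extends
\cite[Thm.~5.1]{Ma}.

\begin{thm}
Let no $\theta_i$ be an integer. The number of pairs $(t,q)$ for which $G'$ is
tetrahedral, octahedral or icosahedral is, respectively,
\begin{enumerate}
\item $N(\theta,A_4)$, $N(\theta,S_4)$, $N(\theta,A_5)$, if some $\ell_i$ lies
in $\Z\pm1/6$;
\item $N(\theta,S_4)$, $0$, $N(\theta,A_5)$, otherwise.
\end{enumerate}
In particular, Theorem~\ref{thm:exist} decides for which $\ell_1,\dots,\ell_4$
each of these groups occurs on the elliptic curve.
\end{thm}

\begin{proof}
The group $G'$ consists of the words of even length in the four local
monodromies, so it has index at most $2$ in $G$. Hence $G'$ is one of
$A_4,S_4,A_5$ iff $G$ is. In that case $G'=G$, unless $G=S_4$ and all four
generators are odd, when $G'=A_4$.

A generator has order $3$ iff the corresponding $\ell_i$ lies in $\Z\pm1/6$.
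Such a generator is even, which proves the first case. Suppose that no
generator has order $3$. Then $G\ne A_4$. If $G=S_4$, the images of the
generators in the quotient $S_3$ are transpositions or trivial, and they
generate $S_3$ and have product $1$. The number of transpositions is therefore
even and greater than $2$. So all four generators are odd.
\end{proof}

\end{document}
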